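\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\len}{\mathcal H^1}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Indecomposable continua and box dimension]{Indecomposable continua in exponential dynamics: non-recurrent parameters and box dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential maps, dynamic rays, indecomposable continua, Hausdorff dimension, box dimension}
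\subjclass{Primary 37F35, Secondary 37F10, 37B45}

\begin{document}

\begin{abstract}
Suppose that the singular value of $\lambda e^z$ is non-recurrent, and that it lies on a dynamic ray or is the landing point of one. All escaping and all Misiurewicz parameters are of this kind. We prove that the closure of every dynamic ray can be covered by $O(\eps^{-1}\log^3(1/\eps))$ spherical discs of radius $\eps$. Hence the indecomposable continua arising from these rays have Hausdorff and box dimension one. Without non-recurrence, we show that a generic continuum in Rempe's construction still has Hausdorff dimension one. We also find exponential maps with a ray of upper box dimension two.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The map $f_\lambda(z)=\lambda e^z$, $\lambda\ne0$, has only one singular value, the point $0$, and its trajectory largely determines the dynamics. We write $J(f_\lambda)$ for the Julia set and $I(f_\lambda)$ for the set of escaping points, that is, points whose trajectories tend to $\infty$. Schleicher and Zimmer \cite{SZ1} described $I(f_\lambda)$ by means of curves $g_{\ul s}:(t_{\ul s},\infty)\to\C$, called dynamic rays. They are labelled by sequences of integers $\ul s=s_1s_2\dots$, called external addresses. A ray lands if it has a limit as $t\searrow t_{\ul s}$.

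Rays need not land, and their accumulation sets can be very complicated. The first indecomposable continuum in this family was found by Devaney \cite{De} for real $\lambda>1/e$. For the same parameters, Devaney and Jarque \cite{DJ} obtained indecomposable continua as accumulation sets of rays. Examples for the Misiurewicz parameter $\lambda=2\pi i$ were given in \cite{DJR} and \cite{FZ}. Rempe \cite{Rem} constructed uncountably many such rays whenever $0$ is \emph{accessible}, meaning that it lies on a ray or is the landing point of one.

Pawelec and Zdunik \cite{PZ} proved that these continua have Hausdorff dimension one when $0$ escapes with bounded imaginary parts and the address is bounded. They asked about the dimension of the other continua, in particular of all those in \cite{Rem}. Recently Horbaczewska, Opoka and Pawelec \cite{HOP} removed the restriction on the address for $\lambda=1$. They note that their method does not apply to non-real parameters, and they single out $\lambda=2\pi i$.

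Our main result, Theorem~\ref{main}, treats every address and every parameter for which $0$ is accessible and non-recurrent. This includes all escaping parameters, however slow the escape, and all parameters for which $0$ has a bounded trajectory in the Julia set, such as $2\pi i$. The conclusion is also stronger: the closure of each ray has \emph{box} dimension one, with a covering estimate that is optimal up to a logarithmic factor. This goes beyond the results of \cite{PZ} and \cite{HOP} even for Devaney's continuum.

For a recurrent singular value we prove less. For every accessible parameter, a generic member of Rempe's family has Hausdorff dimension one (Theorem~\ref{generic}). We do not know whether all members do, so this part of the question of \cite{PZ} remains open. The result on box dimension does not extend to all exponential maps: some of them have a ray of upper box dimension two (Theorem~\ref{two}).

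The proofs in \cite{PZ} and \cite{HOP} refine a cover inductively, using the fact that a trajectory passing close to $0$ is carried far to the right. That fact is not available here. Instead, we approximate the continuum by preimages of the ray through $0$ and estimate their total length. We retain from these papers, and from \cite{UZ}, the comparison of a trajectory near $0$ with the singular one. The symbolic coding is that of \cite{Rem}.

The paper is organised as follows. The covering estimate is stated in Section~\ref{statement}. In Section~\ref{cuts} we formulate the length estimate behind it. This is proved in Sections~\ref{deriv}--\ref{length}, and the covering estimate is deduced in Section~\ref{dimension}. Section~\ref{appl} contains the applications to indecomposable continua, and Section~\ref{spiral} the rays of upper box dimension two.

\section{Statement of the technical result}\label{statement}

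We write $f=f_\lambda$, $z_n=f^n(z)$ and $\beta_n=f^n(0)$. Let $F(t)=e^t-1$ and let $\sigma$ be the shift. A \emph{tail} is an arc $\eta=g_{\ul s}([t_0,\infty))$ with $t_0>t_{\ul s}$, and $g_{\ul s}(t_0)$ is its endpoint. We say that $g_{\ul s}(t)$ \emph{precedes} $g_{\ul s}(t')$ if $t<t'$. We use the following results of \cite{SZ1}; see also \cite[Sections 2 and 3]{Rem}.

\begin{itemize}
\item[(R1)] The rays are pairwise disjoint injective curves in $I(f)\subset J(f)$, and $f(g_{\ul s}(t))=g_{\sigma\ul s}(F(t))$. As $t\to\infty$, $\Re g_{\ul s}(t)\to+\infty$ and $\Im g_{\ul s}(t)$ converges.
\item[(R2)] For every $t_0>t_{\ul s}$ there is $t_1\in(0,t_0)$ such that, for all large $n$ and uniformly in $t\ge t_0$,
\[
\Re f^n(g_{\ul s}(t))=F^n(t)+O(1),\qquad |\Im f^n(g_{\ul s}(t))|\le F^n(t_1).
\]
\item[(R3)] If $0$ escapes, then it lies on a ray or is the landing point of one, and $f^n\to\infty$ uniformly on the part of that ray between $0$ and $\infty$.
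\end{itemize}
By (R2), every tail $\eta$ satisfies
\begin{equation}\label{tail}
\min_{f^n(\eta)}\Re z\ge\exp(2^n)\ \text{ for large }n,\qquad \sum_{n\ge1}\ \sup_{f^n(\eta)}|\Arg z|<\infty .
\end{equation}
Moreover,
\begin{equation}\label{order}
\Re(w_n-z_n)\to+\infty\quad\text{whenever $z$ precedes $w$ on a ray.}
\end{equation}

\begin{dfn}
The parameter $\lambda$ is \emph{accessible} if $0$ lies on a ray $g_{\ul r}$ or is its landing point. It is \emph{non-recurrent} if $\inf_{n\ge1}|\beta_n|>0$, or equivalently if $\Re\beta_n$ is bounded below.
\end{dfn}

\begin{rem}\label{classes}
Escaping parameters have both properties. So do parameters for which $0\in J(f)$ has a bounded trajectory, their accessibility being a theorem of Benini and Lyubich \cite{BL}. The two properties together imply $J(f)=\C$. Indeed, $0\in J(f)$ rules out attracting and parabolic basins, there are no wandering or Baker domains \cite{EL}, and a non-recurrent exponential map has no Siegel disc \cite[Corollary 2.10]{RvS}.
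\end{rem}

Let $\lambda$ be accessible. Denote by $\gamma$ the arc of $g_{\ul r}$ from $0$ to $\infty$, with $0$ included; if $0$ escapes we take the ray from (R3). The preimage of $\gamma$ consists of the rays $g_{k\ul r}$, $k\in\Z$. Let $S_k$ be the open strip between $g_{k\ul r}$ and $g_{(k+1)\ul r}$. Then $S_k=S_0+2\pi ik$, and $f$ maps $S_k$ conformally onto $\C\setminus\gamma$. Each boundary curve has real part tending to $-\infty$ at one end, and bounded imaginary part at the other. Hence, for every $x$,
\[
A(x):=\sup\{|\Im(z-w)|:\ z,w\in\overline{S_k},\ \Re z,\Re w\ge-x\}<\infty .
\]

\begin{dfn}
For a sequence of integers $\ul u=u_0u_1\dots$ put
\[
\Lambda_{\ul u}=\{z\in\C:\ z_n\in\overline{S_{u_n}}\ \text{ for all }n\ge0\}.
\]
\end{dfn}

By (R1), each ray lies in a single closed strip. Therefore the closure of each ray is contained in some $\Lambda_{\ul u}$.

\begin{thm}\label{main}
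Let $\lambda$ be accessible and non-recurrent. There is $C>0$ such that, for every $\ul u$, every $R\ge1$ and every $\eps\in(0,R]$, the set $\Lambda_{\ul u}\cap B(0,R)$ can be covered by
\[
C\,\frac R\eps\,\log^3\frac{2R}\eps
\]
discs of radius $\eps$.
\end{thm}

\begin{cor}\label{box}
For these parameters, $\Lambda_{\ul u}\cup\{\infty\}$ can be covered by $O(\eps^{-1}\log^3(1/\eps))$ spherical discs of radius $\eps$, uniformly in $\ul u$. In particular, its upper box dimension is at most one.
\end{cor}

\begin{proof}
For $R=2^j\le1/\eps$, cover the part lying in $\{R/2\le|z|<R\}$ (in $B(0,1)$, if $j=0$) by Euclidean discs of radius $\eps R^2$. Then sum over $j$. What remains has spherical diameter $O(\eps)$.
\end{proof}

Until the end of Section~\ref{dimension}, $\lambda$ is accessible and non-recurrent. The letters $C$ and $c$ denote positive constants depending only on $\lambda$ and $\gamma$.

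\section{The cuts}\label{cuts}

Put
\[
D_n(z)=|(f^n)'(z)|=|z_1|\cdots|z_n|,\qquad D_n^*(z)=\max_{0\le j\le n}D_j(z),\qquad D_0=D^*_{-1}=1.
\]
Fix $\ul u$ and define, for $m\ge0$,
\[
V_m=\{z:\ z_j\in S_{u_j}\text{ for }0\le j<m\},\qquad \Gamma_m=\{z\in V_m:\ z_m\in\partial S_{u_m}\}.
\]
We call $\Gamma_m$ the $m$-th \emph{cut}. The map $f^m$ is injective on the open set $V_m$. Considering the first time at which a trajectory lies on the boundary of its strip, we see that
\begin{equation}\label{bdry}
\partial V_m\cup(\Lambda_{\ul u}\setminus V_m)\subset\Gamma_0\cup\dots\cup\Gamma_{m-1}.
\end{equation}

\begin{lem}\label{join}
Every point of $\Gamma_m$ is joined to $\infty$ by a curve in $\Gamma_0\cup\dots\cup\Gamma_m$.
\end{lem}

\begin{proof}
Since $f^m$ is a local homeomorphism, the components of $f^{-m}(\partial S_{u_m})$ are properly embedded lines. Follow the one through the given point. If it leaves $V_m$, then by \eqref{bdry} it does so at a point of an earlier cut, and we continue by induction.
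\end{proof}

Let $\len$ denote one-dimensional Hausdorff measure, and put
\[
\Gamma_m(\Theta)=\{z\in\Gamma_m:\ D^*_{m-1}(z)\le\Theta\}.
\]
We shall see that these sets approximate $\Lambda_{\ul u}$ to within $O(1/\Theta)$. The main estimate is the following.

\begin{prop}\label{total}
For all $\ul u$ and all $R,\Theta\ge2$,
\[
\sum_{m\ge0}\len\big(\Gamma_m(\Theta)\cap B(0,R)\big)\le CR\log^3(R\Theta).
\]
\end{prop}

\section{Estimates for the derivative}\label{deriv}

Put $E(x)=|\lambda|e^x$, so that $|f(z)|=E(\Re z)$. Let $P$ be the closure of $\{\beta_n:n\ge0\}$. Fix an integer $M\ge32\pi$ such that $P\subset\{\Re z>-M/2\}$ and $\rho_0:=E(-M)<1$, and let
\[
H=\{\Re z<-M\}=f^{-1}(B(0,\rho_0)).
\]

Suppose that $z_k\in H$ and $j<k$. The branch of $f^{-(k-j)}$ sending $z_k$ to $z_j$ is univalent on $B(z_k,|\Re z_k|/2)$. Its image contains no disc of radius greater than $\pi$, because $f$ is injective there. The Koebe one-quarter theorem gives
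\begin{equation}\label{record}
D_k(z)\ge\frac{|\Re z_k|}{8\pi}\,D^*_{k-1}(z)\ge4D^*_{k-1}(z)\qquad\text{if }z_k\in H,\ k\ge1.
\end{equation}

\begin{lem}\label{blow}
For every $\rho>0$ there is $n$ such that $f^n$ is injective on no disc $B(z,\rho)$ with $z\notin H$. If $\Re z$ is large enough, then already $f^2$ is not injective on $B(z,\rho)$.
\end{lem}

\begin{proof}
If $\Re z$ is large, $f(B(z,\rho))$ contains a disc of radius greater than $\pi$. Each of the remaining discs contains, modulo $2\pi i$, one of finitely many discs of radius $\rho/2$. Since $J(f)=\C$, a high iterate of each of these covers both $1$ and $1+2\pi i$.
\end{proof}

The next lemma is a form of Ma\~n\'e's theorem; compare \cite{RvS} and \cite{Ben}. We include a proof because we need it for finite pieces of possibly unbounded trajectories.

\begin{lem}\label{exp}
There are $c_0\in(0,1)$ and $\mu>1$ such that $D_n(z)\ge c_0\mu^n$ whenever $z_0,\dots,z_{n-1}\notin H$.
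\end{lem}

\begin{proof}
The hypothesis says that $|z_1|,\dots,|z_n|\ge\rho_0$. Take $n_0$ from Lemma~\ref{blow} with $\rho=\rho_0^2/16$, and put $a=\rho_0^{n_0}$ and $\delta=a\rho_0^2/4$. We show by induction on $n$ that $D_n(z)\ge a$, and that $B=B(z_n,\delta)$ can be pulled back univalently along the trajectory to $z$.

Assume this for all lengths less than $n$. First we check that
\begin{equation}\label{half}
D_l(w)\ge a\rho_0/2\qquad\text{if }l<n\text{ and }|w_1|,\dots,|w_l|\ge\rho_0/2 .
\end{equation}
Let $k\in[1,l]$ be the last index with $|w_k|<\rho_0$; if there is none, the inductive hypothesis applies directly. Then $w_{k-1}\in H$, so $D_{k-1}(w)\ge1$ by \eqref{record}. Thus $D_l(w)=D_{k-1}(w)|w_k|D_{l-k}(w_k)\ge a\rho_0/2$.

By \eqref{half} and induction on $l$, the $l$-th pull-back of $B$ lies in $B(z_{n-l},\rho_0/2)$ for each $l<n$. It therefore omits $B(0,\rho_0/2)$, and the next pull-back is univalent too. By Koebe's theorem, $f^n$ is injective on the disc about $z$ of radius
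\[
\frac{\delta}{4D_n(z)}=\frac{a}{D_n(z)}\cdot\frac{\rho_0^2}{16}.
\]
For $n\ge n_0$ this forces $D_n(z)>a$, while for $n<n_0$ we have $D_n(z)\ge\rho_0^n\ge a$. The induction is complete.

Lemma~\ref{blow} with $\rho=\delta/8$ now gives $n_1$ such that $D_n(z)\ge2$ when $n\ge n_1$. Split the trajectory into pieces of length $n_1$ to conclude.
\end{proof}

Write $\Re^\pm z=\max(\pm\Re z,0)$. For $x\ge M$ let $d_n(x)$ be the infimum of $D_n(z)$ over all $z$ with $\Re z_j\ge-x$ for $0\le j<n$.

\begin{lem}\label{dist}
\begin{itemize}
\item[(a)] There is $c_1\in(0,1/2)$ such that, if $\rho\le c_1/D^*_{n-1}(z)$ and $j\le n$, then $\frac12\le D_j(w)/D_j(z)\le\frac32$ for $|w-z|\le\rho$, the map $f^j$ is injective on $B(z,\rho)$, and
\[
B\big(z_j,\tfrac12\rho D_j(z)\big)\subset f^j(B(z,\rho))\subset B\big(z_j,\tfrac32\rho D_j(z)\big).
\]
\item[(b)] $n+1\le C(D_n^*(z)+\Re^-z)$ for all $z$ and $n$.
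\item[(c)] $\sum_{n\ge0}1/d_n(x)\le Ce^{2x}$ for all $x\ge M$.
\end{itemize}
\end{lem}

\begin{proof}
Divide $\{0,\dots,n\}$ into blocks, each ending at a visit to $H$ or at $n$. By Lemma~\ref{exp}, the sum of $D_j(z)$ over a block is at most $C$ times its last term. By \eqref{record}, the terms at the visits to $H$ grow geometrically. Hence
\begin{equation}\label{sum}
\sum_{j\le n}D_j(z)\le CD^*_n(z).
\end{equation}

(a) We have $(f^j)'(w)/(f^j)'(z)=\exp\sum_{i<j}(w_i-z_i)$. If $c_1$ is small, \eqref{sum} and induction on $j$ show that this ratio is within $1/2$ of $1$ throughout the disc. All the assertions follow.

(b) Let $-x_1,\dots,-x_q$ be the real parts at the visits to $H$ before time $n$. By Lemma~\ref{exp}, $D_n(z)\ge c_0^{q+1}\mu^{n-q}\prod E(-x_i)$. Since $q\le\sum x_i$, we get $n\le C(1+\log D_n^*(z)+\sum x_i)$. By \eqref{record} and \eqref{sum}, $\sum x_i\le\Re^-z+CD_n^*(z)$.

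(c) Take $z$ as in the definition of $d_n(x)$. Apply \eqref{record} at the last visit to $H$ before time $n$, if there is one, and Lemma~\ref{exp} afterwards. This gives $D_n(z)\ge ce^{-x}D_n^*(z)$. Thus $d_n(x)\ge ce^{-x}$ for all $n$, and by (b), $d_N(x)\ge2$ for some $N\le Ce^x$. It remains to use $d_{n+N}(x)\ge d_n(x)d_N(x)$.
\end{proof}

Put $\Delta_n=D_n(0)$, so that $\Delta_n\ge c_0\mu^n$. For $x\ge M$ let $p(x)$ be the least $p\ge0$ with $E(-x)\Delta_p>c_1$. By Lemma~\ref{dist}(a), for $|\zeta|\le E(-x)$ and $j\le p(x)$,
\begin{equation}\label{shadow}
\tfrac12\Delta_j\le D_j(\zeta)\le\tfrac32\Delta_j,\qquad |\zeta_j-\beta_j|\le\tfrac32E(-x)\Delta_j .
\end{equation}
In particular, $|\zeta_j-\beta_j|<1$ and $\zeta_j\notin H$ for $j<p(x)$.

\section{Geometry of the singular ray}\label{geometry}

Call a Borel set $Z$ \emph{$K$-regular} if $\len(Z\cap B(w,\rho))\le K\rho$ for all $w$ and $\rho$. This section is devoted to the following statement.

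\begin{prop}\label{regular}
The boundaries $\partial S_k$ are $C$-regular.
\end{prop}

Put $\gamma_n=f^n(\gamma)$; each $\gamma_n$ lies in one closed strip. Fix a tail $\eta_0\subset\gamma$ containing $\gamma\setminus B(0,\rho_0)$, so that
\begin{equation}\label{eta0}
f(\partial S_k\setminus H)\subset\eta_0\quad\text{for all }k.
\end{equation}
We start with three elementary lemmas.

\begin{lem}\label{pull}
If $f$ is injective on a Borel set $Z$ and $f(Z)$ is $K$-regular, then $Z$ is $9K$-regular.
\end{lem}

\begin{proof}
If $\rho\le1$, then $f$ maps $B(w,\rho)$ into $B(f(w),2\rho|f(w)|)$ with $|f'|\ge|f(w)|/e$. This gives the bound $2eK\rho$. Similarly, the part of $Z$ in a vertical strip of width one has length at most $eK$. A disc of radius $\rho>1$ is covered by at most $3\rho$ such strips.
\end{proof}

\begin{lem}\label{graph}
If a tail $\eta$ satisfies $\sum_{j\ge1}\sup_{f^j(\eta)}|\Arg z|\le\pi/4$, then it is the graph of a $1$-Lipschitz function over a real half-line.
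\end{lem}

\begin{proof}
Let $z$ precede $w$ on $\eta$. Since $f^j(\eta)$ is connected,
\[
w_j-z_j=\Log w_{j+1}-\Log z_{j+1}=(w_{j+1}-z_{j+1})\int_0^1\frac{dt}{z_{j+1}+t(w_{j+1}-z_{j+1})}.
\]
So the arguments of $w_j-z_j$ and $w_{j+1}-z_{j+1}$ differ by at most $\sup_{f^{j+1}(\eta)}|\Arg|$. Also $\Im(w_j-z_j)$ is bounded, so $\Arg(w_j-z_j)\to0$ by \eqref{order}. Hence $|\Arg(w-z)|\le\pi/4$.
\end{proof}

The third lemma is a head-start property of the kind used in \cite{SZ1} and \cite{RRRS}. Put
\[
\ell(z,w)=\Re z-\Re^+w,\qquad \tilde E=E/2,
\]
and fix $h_0\ge1$ such that $E(h)-2|\lambda|-h\ge\tilde E(h)\ge2h$ for $h\ge h_0$.

\begin{lem}\label{head}
Suppose that $h=\ell(z,w)\ge h_0$, $|\Im(z_1-w_1)|\le h$ and $\Re z_1\ge-h$. Then $\ell(z_1,w_1)\ge\tilde E(h)\ge2h$.
\end{lem}

\begin{proof}
Let $\rho=E(\Re^+w)\ge\max(|w_1|,|\lambda|)$. Then $|z_1|=e^h\rho$ and $|\Im z_1|\le\rho+h$. So $|\Re z_1|-\Re^+w_1\ge(e^h-2)\rho-h\ge\tilde E(h)$. As $\Re z_1\ge-h$, this real part is positive.
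\end{proof}

The main step is to pass from non-recurrence of the point $0$ to non-recurrence of the whole arc $\gamma$.

\begin{lem}\label{nonrec}
There is $x\ge M$ such that $\gamma_n\subset\{\Re z\ge-x\}$ for all $n\ge0$.
\end{lem}

\begin{proof}
If $0$ escapes, this follows from (R3). Assume that $0$ does not escape and that the lemma is false. By \eqref{tail}, on any tail $\Re z_j$ attains its minimum over $z$ and $j$. We may shorten the tail so that this happens at its endpoint. So for arbitrarily large $x$ there are a tail $\eta\subset\gamma$, with endpoint $\zeta$, and $n\ge1$ such that
\[
f^j(\eta)\subset\{\Re z\ge-x\}\ \text{ for all }j\ge0,\qquad \Re\zeta_{n-1}=-x .
\]
The real part is bounded below on each $\gamma_j$, so $n\to\infty$ as $x\to\infty$.

\smallskip
\emph{Step 1: $|\Im(\zeta_j-\beta_j)|\le Ce^{2x}$ for all $j$.}
Put $y_l=E^l(h_0)$. By \eqref{tail} and Lemma~\ref{graph}, for large $N$ the curve $f^{j+N}(\eta)$ is a $1$-Lipschitz graph in $\{\Re z\ge y_0\}$. Let $z\in f^j(\eta)$ with $\Re z\le0$. Then $y=\Re z_N$ lies in $[y_l,y_{l+1}]$ for some $l<N$, and $|z_{N-i}|\ge E^{-i}(y)$ for $0\le i<l$. Hence
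\[
\frac1{D_N(z)}\le\frac{(E^{-l})'(y)}{d_{N-l}(x)} .
\]
Integrating along the graph and using Lemma~\ref{dist}(c), we obtain
\[
\len\big(f^j(\eta)\cap\{\Re z\le0\}\big)\le\sqrt2\,(y_1-y_0)\sum_{l<N}\frac1{d_{N-l}(x)}\le Ce^{2x}.
\]
Thus $\zeta_j$ is within $Ce^{2x}$ of a point of $\gamma_j$ with non-negative real part. The imaginary part of that point differs from $\Im\beta_j$ by at most $A(M)$.

\smallskip
\emph{Step 2: let $h=\max(h_0,M,A(M))$. For each fixed $j\ge0$ we have $\ell(\beta_{n+j},\zeta_{n+j})<h$ once $x$ is large.}
Suppose not, and let $p=p(x)$. By \eqref{shadow}, $\zeta_{n+i}\notin H$ for $i<p$. So Lemma~\ref{head} gives
\begin{equation}\label{lead}
\ell(\beta_{n+p-1},\zeta_{n+p-1})\ge\tilde E^{p-1-j}(h).
\end{equation}

We compare this with the growth of the singular trajectory. Since $0$ does not escape, there is $y\ge h_0$ with $|\beta_N|\le y$ for infinitely many $N$. For these $N$ and all $l\ge0$,
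\[
|\beta_{N+l}|\le E^l(y)\le\tilde E^l(y+2)\le\tilde E^{l+l_0}(h),
\]
where $l_0$ does not depend on $N$. Choosing $N$ large, we get $|\beta_i|\le\tilde E^{i-j-2}(h)$ for all large $i$. Therefore $\Delta_p^3\le\tilde E^{p-1-j}(h)$ for large $p$.

Now $p\to\infty$ as $x\to\infty$, and $\Delta_p\ge ce^x$ by the definition of $p$. So the right side of \eqref{lead} is at least $ce^{3x}$, which exceeds the bound of Step 1. Lemma~\ref{head} then applies at all later times and shows that $0$ escapes, a contradiction.

\smallskip
\emph{Step 3: points with the itinerary of $0$.}
The boundaries of the strips consist of escaping points, so each $\beta_j$ lies in an open strip $S_{k_j}$. Let $Y$ be the set of non-escaping points of $P\cap\Lambda_{\ul k}$. By Lemma~\ref{head},
\[
Y=\{a\in P\cap\Lambda_{\ul k}:\ \ell(a_j,\beta_j)\le h\text{ for all }j\}.
\]
The same lemma gives $\ell(\beta_j,a_j)\le h$ for $a\in Y$, whence $|a_j-\beta_j|\le3h$. Thus $Y$ is compact. So is $Y'=Y\setminus\{0\}$, because $P\cap B(0,\rho_0)=\{0\}$.

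For fixed $j$ we have $\zeta_{n+j}\to\beta_j$ as $x\to\infty$. Since $\zeta_{n+j}$ and $\beta_{n+j}$ lie in one closed strip, $k_{n+j}=k_j$ for large $x$. By Step 2 the points $\beta_n$ stay bounded, and along a sequence $n=n_i\to\infty$ they converge to a point $b\in Y'$. The sets $f^{n_i}(Y)$ are uniformly bounded. Any accumulation point $a$ of these sets lies in $P\cap\Lambda_{\ul k}$, is non-zero, and satisfies $|a_j-b_j|\le3h$ for all $j$. Hence $a\in Y'$, and so
\begin{equation}\label{into}
\text{every neighbourhood of $Y'$ contains $f^{n_i}(Y)$ for all large $i$.}
\end{equation}

\smallskip
\emph{Step 4: counting the points of $Y$.}
By \eqref{tail}, $W=\bigcup_{l\ge0}f^l(\eta_0)$ is a closed set of escaping points. Choose $\delta\in(0,c_0c_1/4)$ smaller than the distance from $Y$ to $W$. Let $U$ be a disc of radius $\delta$ centred in $Y'$. We claim that
\begin{equation}\label{merge}
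a,a'\in Y,\quad a_m,a'_m\in U\quad\Longrightarrow\quad|a-a'|\le c_1\mu^{-m}.
\end{equation}
By Lemma~\ref{exp} we may apply Lemma~\ref{dist}(a) at $a$ with $\rho=c_0c_1/D_m(a)\le c_1\mu^{-m}$. It gives a branch $\phi:U\to B(a,\rho)$ of $f^{-m}$ with $\phi(a_m)=a$ and $f^j(\phi(U))\subset B(a_j,1)$ for $j<m$. These connected sets miss $H$. They also miss $\partial S_{k_j}$, by \eqref{eta0} and since $U\cap W=\emptyset$. So $f^j(\phi(U))\subset S_{k_j}$ for $j<m$. As $f$ is injective on each strip, $a'=\phi(a'_m)$, and \eqref{merge} follows.

Cover $Y'$ by finitely many such discs, say $q$ of them. By \eqref{into} and \eqref{merge}, $Y$ is a union of $q$ sets of arbitrarily small diameter, so $\#Y\le q$. In particular $Y$ is finite, and we may take $q=\#Y'=\#Y-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{regular}]
Take $x$ from Lemma~\ref{nonrec} and a large $h\ge\max(h_0,x,A(x))$. If $z$ precedes $w$ on $\gamma_n$, then
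\begin{equation}\label{nofold}
\ell(z,w)\le h,
\end{equation}
since otherwise Lemma~\ref{head} would contradict \eqref{order}. By continuity this also holds for $z=\beta_n$.

Let $G_n$ be the largest tail in $\gamma_n$ on which $\ell(z,\beta_n)\ge h$, and let $I_n=\gamma_n\setminus G_n$. The endpoint $w$ of $G_n$ has $\Re w=\Re^+\beta_n+h$. Applying \eqref{nofold} to $(\beta_n,z)$ and to $(z,w)$, we find that $|z-\beta_n|\le4h$ for $z\in I_n$.

By Lemma~\ref{head}, $f(G_n)\subset G_{n+1}$. For $z\in G_n$ and $j\ge1$ we also have $\Re z_j>0$ and
\[
|z_j|\ge\exp(2^{j-1}h)\max(|\beta_{n+j}|,|\lambda|),\qquad|\Im z_j|\le|\beta_{n+j}|+A(x).
\]
If $h$ is large, Lemma~\ref{graph} shows that every $G_n$ is a $1$-Lipschitz graph.

By Lemma~\ref{pull}, the sets $I'_n=I_n\cap f^{-1}(G_{n+1})$ have length at most $C$. Every $z\in I_n\setminus\{\beta_n\}$ is mapped into $I'_{n+j}$ by some $f^j$. Otherwise all images of the arc between $\beta_n$ and $z$ would have diameter at most $8h$, contrary to \eqref{order}. Therefore $\len(I_n)\le C\sum_j1/d_j(x)\le C$, and
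\[
\len(\gamma_n\cap B(w,\rho))\le C(1+\rho)\qquad\text{for all }n,w,\rho .
\]

Now let $z\in\gamma$ and $\rho<c_1$. By Lemma~\ref{dist}(b) there is a first $n$ with $\rho D_n(z)\ge c_1$. By Lemma~\ref{dist}(a),
\[
\len(\gamma\cap B(z,\rho))\le C\,\frac{1+\rho D_n(z)}{D_n(z)}\le C\rho .
\]
Thus $\gamma$ is $C$-regular. Apply Lemma~\ref{pull} to each boundary curve of $S_k$.
\end{proof}

\section{Length of the cuts}\label{length}

We now prove Proposition~\ref{total}. Put $L=\log(R\Theta)$. By Proposition~\ref{regular} and Lemma~\ref{pull},
\begin{equation}\label{reg}
f^{m-l}(\Gamma_m)\ \text{ is $9^lC$-regular for }0\le l\le m .
\end{equation}
So the terms $m=0,1$ contribute at most $CR$.

Let $m\ge2$ and $z\in\Gamma_m(\Theta)\cap B(0,R)$. By Lemma~\ref{dist}(b),
\begin{equation}\label{linear}
D_j^*(z)\ge c(j+1)/R\qquad\text{for all }j\ge0.
\end{equation}
In particular $m\le CR\Theta$. Let $k\le m-2$ be the first index with $D_k(z)=D^*_{m-2}(z)$. By \eqref{record}, $z_j\notin H$ for $k<j\le m-2$. There are two cases.

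\smallskip
\emph{Case 1: $z_k\notin H$.}
By Lemma~\ref{exp}, $D_{m-2}(z)\ge c_0D^*_{m-2}(z)$. Hence
\[
D_{m-1}(z)\ge\frac{cm}R\,|z_{m-1}|,\qquad\rho_0\le|z_{m-1}|\le\Theta/c_0 .
\]
The map $f^{m-1}$ is injective on $\Gamma_m$. By \eqref{reg}, the points of this kind form a set of length at most
\[
\frac{CR}m\int_{f^{m-1}(\Gamma_m)\cap\{\rho_0\le|w|\le\Theta/c_0\}}\frac{d\len(w)}{|w|}\le\frac{CRL}m .
\]
The sum over $m\le CR\Theta$ is at most $CRL^2$.

\smallskip
\emph{Case 2: $z_k\in H$.}
Let $\nu=\lfloor-\Re z_k\rfloor\ge M$, and let $Q(m,k,\nu)$ be the set of points with given $m$, $k$ and $\nu$. We have
\begin{equation}\label{Dk}
D_k(z)\ge c\,\nu(k+1)/R .
\end{equation}
This follows from \eqref{record} and \eqref{linear} if $k\ge1$, and from $\nu\le R$ if $k=0$. In particular $k,\nu\le CR\Theta$.

Put $\zeta=z_{k+1}$, $i=m-k-1\ge1$ and $p=p(\nu)$. Then $E(-\nu)/e\le|\zeta|\le E(-\nu)$ and $\zeta_i=z_m$. We claim that
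\begin{equation}\label{window}
p-C\log\nu\le i\le p+C .
\end{equation}
If $i\ge p+2$, then the choice of $k$, Lemma~\ref{exp} and \eqref{shadow} give
\[
1\ge\frac{D_{m-2}(z)}{D_k(z)}=|\zeta|D_{i-2}(\zeta)\ge|\zeta|D_p(\zeta)\,c_0\mu^{i-2-p}\ge c\mu^{i-p}.
\]
This proves the upper bound. If $i\le p-2$, then $\zeta_i\in\partial S_{u_m}\setminus H$, so $\zeta_{p-1}\in f^{p-i-2}(\eta_0)$ by \eqref{eta0}. On the other hand,
\[
|\zeta_{p-1}|\le1+|\beta_{p-1}|=1+\Delta_{p-1}/\Delta_{p-2}\le Ce^\nu .
\]
The lower bound now follows from \eqref{tail}.

Let $j=\min(i,p)$. By \eqref{window} and \eqref{reg}, the image of $Q(m,k,\nu)$ under $f^{k+1+j}$ is $C$-regular. By \eqref{shadow} it lies in a disc of radius $2E(-\nu)\Delta_j$, and $D_{k+1+j}(z)\ge cD_k(z)E(-\nu)\Delta_j$. Together with \eqref{Dk}, this gives
\[
\len(Q(m,k,\nu))\le\frac{CR}{\nu(k+1)} .
\]
By \eqref{window}, for given $k$ and $\nu$ at most $C\log\nu$ values of $m$ occur. So Case 2 contributes at most
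\[
CR\sum_{0\le k\le CR\Theta}\frac1{k+1}\sum_{M\le\nu\le CR\Theta}\frac{\log\nu}\nu\le CRL^3 .
\]
Proposition~\ref{total} is proved. \qed

\section{Estimates of the dimension}\label{dimension}

\begin{lem}\label{near}
There is $C_1\ge2\pi$ such that, for all $z\in\Lambda_{\ul u}$ and $0<\rho<1$,
\[
\len\Big(B(z,C_1\rho)\cap\bigcup_m\Gamma_m(C_1/\rho)\Big)\ge c\rho .
\]
\end{lem}

\begin{proof}
We first find $N\ge1$ and a connected set $U$ with $z\in U\subset B(z,C\rho)$, such that $D^*_{N-1}\le C/\rho$ on $U$ and $f^{N+1}$ is not injective on $U$. Let $n\ge1$ be the first index with $D_n(z)\ge1/\rho$; it exists by Lemma~\ref{dist}(b).

If $z_n\in H$, take $N=n$ and let $U$ be the pull-back of $B(z_n,2\pi)$ to $z$. All inverse branches are univalent on $B(z_n,16\pi)$, so the required bounds follow from the Koebe distortion theorem.

If $z_n\notin H$, take $U=B(z,c_1\rho)$ and use Lemma~\ref{dist}(a). When $c_1\rho D_n(z)>2\pi$, the set $f^n(U)$ contains a disc of radius greater than $\pi$, and $N=n$ works. Otherwise $D_n^*\le C/\rho$ on $U$, and
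\[
B(z_n,c_1/2)\subset f^n(U)\subset B(z_n,3\pi).
\]
By Lemma~\ref{blow} there are constants $x_0$ and $n_0$ with the following property: $f^2$ is not injective on $B(z_n,c_1/2)$ if $\Re z_n\ge x_0$, and $f^{n_0}$ is not injective on it in any case. If $\Re z_n\ge x_0$, take $N=n+1$. If not, take $N=n+n_0$ and note that $D^*_{n_0}$ is bounded on $\{\Re w\le x_0+3\pi\}$.

Since $f^{N+1}$ is injective on $V_{N+1}$, we have $U\not\subset V_{N+1}$. By \eqref{bdry}, $U$ contains a point $w\in\Gamma_m$ with $m\le N$. By Lemma~\ref{dist}(a), $D^*_{N-1}\le C/\rho$ on $B(w,c\rho)$. The curve given by Lemma~\ref{join} has length at least $c\rho$ inside this disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to bound the cardinality of an $\eps$-separated set $Z\subset\Lambda_{\ul u}\cap B(0,R)$. The discs $B(z,\eps/2)$, $z\in Z$, are disjoint and lie in $B(0,2R)$.

If $\eps<2C_1$, apply Lemma~\ref{near} with $\rho=\eps/(2C_1)$. Proposition~\ref{total} then gives
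\[
c\eps\cdot\#Z\le CR\log^3(2R/\eps).
\]
If $\eps\ge2C_1$, note that each $z\in Z$ is within $\pi$ of $\partial S_{u_0}$. So each of the discs contains a part of $\partial S_{u_0}$ of length at least $\eps/4$. Proposition~\ref{regular} gives $\#Z\le CR/\eps$.
\end{proof}

\section{Application: dimension of indecomposable continua}\label{appl}

A non-degenerate continuum has Hausdorff dimension at least one. Corollary~\ref{box} and Remark~\ref{classes} therefore give the following.

\begin{thm}\label{continua}
Let $\lambda$ be accessible and non-recurrent; for example, let $0$ escape or have a bounded trajectory in $J(f)$. Then the closure of every dynamic ray in the Riemann sphere has Hausdorff, packing and box dimension one. So does every non-degenerate continuum contained in a set $\Lambda_{\ul u}\cup\{\infty\}$.
\end{thm}

This applies to the sets constructed in \cite{De}, \cite{DJ}, \cite{DJR} and \cite{FZ}, and to all the continua of \cite{Rem} for non-recurrent parameters.

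\begin{rem}
The paper \cite{HOP} codes trajectories by the strips $(2k-1)\pi<\Im z\le(2k+1)\pi$. For $\lambda>1/e$ our strips are $2k\pi<\Im z<2(k+1)\pi$. In the former coding, the sign of $\Im z_n$ is that of the next non-zero symbol, and it does not change along a final string of zeros. So the points with a given itinerary lie in at most two sets $\Lambda_{\ul u}$. Thus Theorem~\ref{main} contains the main theorem of \cite{HOP}.
\end{rem}

\begin{rem}
The logarithmic factor in Corollary~\ref{box} cannot be replaced by a constant. An indecomposable plane continuum has non-$\sigma$-finite length \cite[Section 8]{PZ}, and by \cite{Rem} such continua occur for each of our parameters.
\end{rem}

Now let $\lambda$ be any accessible parameter, possibly recurrent. We recall the construction in \cite[Section 5]{Rem}. Put $T_n=2+\max_{k\le n}r_k$. To a sequence $\ul n=(n_1,n_2,\dots)$ of positive integers assign the address
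\[
\ul s(\ul n)=T_1\,r_1\dots r_{n_1-1}T_{n_1}\,r_1\dots r_{n_2-1}T_{n_2}\dots
\]
Rempe proves two facts about the ray $g=g_{\ul s(\ul n)}$. First, if $g(t)$ accumulates at $\infty$ as $t$ decreases, then the accumulation set of $g$ is an indecomposable continuum containing $g$. Second, there is $t^*$ with the following property: given $n_1,\dots,n_{j-1}$, for all sufficiently large $n_j$ and any later entries, $|g(t)|\ge j$ for some $t\le t^*$. It follows that the closure of $g$ in the sphere is an indecomposable continuum for a residual set of $\ul n$ in the product space $\N^\N$.

\begin{thm}\label{generic}
Let $\lambda$ be accessible. For a residual set of $\ul n\in\N^\N$, the accumulation set of $g_{\ul s(\ul n)}$ is an indecomposable continuum of Hausdorff dimension one.
\end{thm}

\begin{proof}
The strip $S_k$ contains the rays whose addresses lie lexicographically between $k\ul r$ and $(k+1)\ul r$; see \cite[Section 2]{Rem}. Let $T=T_1=r_1+2$. Then $\overline{S_T}\cap\gamma=\emptyset$, and $S_T$ contains every ray whose address begins with $TT$.

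We claim that $X=\Lambda_{TTT\dots}$ has Hausdorff dimension at most one. Since $0\notin\overline{S_T}$, real parts are bounded below on $X$, and hence imaginary parts are bounded. So each trajectory in $X$ is bounded or escapes.

The inverse branch $\C\setminus\gamma\to S_T$ strictly contracts the hyperbolic metric of $\C\setminus\gamma$, uniformly on compact sets. Hence at most one point of $X$ has a bounded trajectory.

For the escaping points we use Karpi\'nska's argument \cite{Ka}, as in \cite[Section 4]{PZ}. The image of a unit square at a large real part $y$ meets $O(e^y)$ unit squares of a horizontal strip containing $X$, and $|f'|\ge ce^y$ on the square. So the points of $X$ whose trajectories stay in $\{\Re z\ge y\}$ form a set of dimension at most $1+\delta$, once $Ce^{-\delta y}<1$. Every escaping point of $X$ is eventually mapped into this set. This proves the claim.

For $k\ge1$ let $\mathcal O_k$ be the set of $\ul n$ for which $\overline{g_{\ul s(\ul n)}}\cap\overline B(0,k)$ has an open cover $(U_i)$ with
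\[
\sum_i(\operatorname{diam}U_i)^{1+1/k}<1/k .
\]
It suffices to show that $\mathcal O_k$ has dense interior. Fix $n_1,\dots,n_j$, and let $p$ be the length of the part of the address that they determine. If the next $l+1$ entries of $\ul n$ equal $1$, this part is followed by $l+1$ symbols $T$. Whatever the later entries, the closure of the ray then lies in
\[
X_l=\{z:\ z_i\in\overline{S_T}\text{ for }p\le i<p+l\}.
\]
The closed sets $X_l$ decrease to $f^{-p}(X)$, which has dimension at most one. So $f^{-p}(X)\cap\overline B(0,k)$ has an open cover of the required kind. By compactness it also covers $X_l\cap\overline B(0,k)$ for large $l$.
\end{proof}

\section{Rays of upper box dimension two}\label{spiral}

We finish by showing that Theorem~\ref{continua} does not hold for all parameters. Write $\lambda=e^\kappa$. Let $\mathcal P$ be the closure of the set of $\kappa$ for which $f$ has a parabolic cycle. Let $\Sigma=\{\ul s:|s_k|\le k\text{ for all }k\}$, with the product topology.

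\begin{thm}\label{two}
For a residual set of pairs $(\kappa,\ul s)\in\mathcal P\times\Sigma$, the ray $g_{\ul s}$ has upper box dimension two in the spherical metric.
\end{thm}

The reason is that periodic rays spiral tightly near a satellite bifurcation. S{\o}rensen \cite{So} used such spiralling for quadratic polynomials. We need the following standard facts.
\begin{itemize}
\item[(P1)] The map $f$ has at most one non-repelling cycle and at most one cycle of parabolic petals. The multiplier of an indifferent cycle is not locally constant in $\kappa$. See \cite{EL}.
\item[(P2)] If $f$ has an attracting or parabolic cycle, every periodic ray lands at a repelling or parabolic point, and every repelling periodic point is the landing point of a periodic ray. See \cite{SZ2}.
\item[(P3)] Near a non-escaping parameter, and for fixed $t>0$, the point $g_{\ul s}(t)$ is defined and continuous in $(\kappa,\ul s)\in\C\times\Sigma$. At such a parameter, landing of a (pre)periodic ray at a repelling (pre)periodic point persists under perturbation. Both statements come from the construction of rays by pull-backs; see \cite{FS} and \cite[Section 3]{Rem}.
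\end{itemize}

\begin{lem}\label{tight}
Let $d<2$. Arbitrarily close to any parabolic parameter there is $\kappa_*$, with a periodic address $\ul p$, such that the following holds. For every finite word $v$ there are parabolic parameters $\kappa\to\kappa_*$ and numbers $\eps\to0$ for which $g_{v\ul p}$ contains more than $\eps^{-d}$ points at mutual spherical distances greater than $\eps$.
\end{lem}

\begin{proof}
By (P1) we can choose $\kappa_*$ with a periodic point $\alpha$, of some period $m$, whose multiplier $\omega$ is a primitive $q$-th root of unity. We may require that $q\ge2$, that $2q/(q+2)>d$, and that the multiplier $\omega e^w$ of the continuation of $\alpha$ defines a local parameter $w$. In a local coordinate depending holomorphically on $w$,
\[
f^m(z)=\omega e^wz\big(1+a(w)z^q+O(z^{q+1})\big),\qquad a(0)\ne0 .
\]
A cycle of period $mq$ bifurcates from $\alpha$. Its multiplier is $e^\tau$, where $\tau=-q^2w+O(w^2)$ is holomorphic in $w$. By (P1), $\alpha$ is repelling for small $\tau\ne0$ with $\Re\tau\le0$. Put $\delta=\Re w$. For small imaginary $\tau\ne0$ we then have
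\begin{equation}\label{delta}
0<\delta\le C|w|^2 .
\end{equation}
Constants in this proof may depend on $\kappa_*$ and $v$.

By (P2) and (P3), one periodic ray $g_{\ul p}$ lands at $\alpha$ for all small $\tau$ with $\Re\tau<0$. The singular trajectory misses $\alpha$ at $\kappa_*$, so the preimages of $\alpha$ of any given order move holomorphically near $\kappa_*$. The ray $g_{v\ul p}$ lands at one of them, say $\alpha'$. Both landing statements remain true for $\tau=2\pi i\theta$, where $\theta$ is a small rational whose denominator exceeds the period of $\ul p$. Indeed, the snail lemma prevents $g_{\ul p}$ from landing on the parabolic cycle. So it lands at a repelling point, and (P3) applies.

Consider such a parameter. On $|z|\le c\delta^{1/q}$ the local inverse of $f^m$ multiplies moduli by at most $e^{-\delta/2}$, so the Koenigs coordinate is univalent there. Normalise it to have derivative one at $\alpha$. By Koebe's theorem, its inverse is uniformly bi-Lipschitz on a closed disc of radius $\rho=c\delta^{1/q}$, with a smaller $c$. Follow $g_{\ul p}$ from $\alpha$ to the first point whose Koenigs coordinate $\xi$ has modulus $\rho$. Let $Q$ be a common multiple of $q$ and the period of $\ul p$. The local inverse of $f^{mQ}$ maps this arc into itself, so the arc contains the points with coordinates
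\begin{equation}\label{points}
\xi e^{-jQw},\qquad0\le j\le1/(Q\delta).
\end{equation}

It remains to choose $\tau$ so that these points are well separated. First take an arbitrarily small imaginary $\tau$ such that $\chi:=2\pi/|\Im Qw|$ lies in $\N+\sqrt2$. For $j\ge1$ and $k\in\Z$,
\[
|jQw-2\pi ik|\ge\max\Big(jQ\delta,\ \frac{2\pi}\chi\,\big|j-|k|\chi\big|\Big).
\]
If $|j-|k|\chi|\ge1$, the second term is at least $c|w|\ge c\sqrt\delta$, by \eqref{delta}. Otherwise $k\ne0$ and $j\ge|k|\chi/2$. Since $\sqrt2$ is badly approximable, $|j-|k|\chi|\ge c/|k|$, and the product of the two terms is at least $c\delta$. In both cases $|jQw-2\pi ik|\ge c\sqrt\delta$. For $j\le2/(Q\delta)$ these inequalities survive, with a smaller constant, when $\tau$ is moved to a nearby $2\pi i\theta$ as above.

The points \eqref{points} are then $c\delta^{1/2+1/q}$-separated, and there are at least $c/\delta$ of them. The inverse branch sending $\alpha$ to $\alpha'$ is uniformly bi-Lipschitz near $\alpha$ and carries the arc into $g_{v\ul p}$. With $\eps=c\delta^{1/2+1/q}$ we obtain at least $c\eps^{-2q/(q+2)}$ points. This exceeds $\eps^{-d}$ when $\tau$ is small.
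\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\mathcal U_j\subset\mathcal P\times\Sigma$ be the set of pairs for which, for some $\eps<1/j$, the ray $g_{\ul s}$ contains more than $\eps^{-2+1/j}$ points at mutual spherical distances greater than $\eps$. By (P3), the pairs in $\mathcal U_j$ with $\kappa$ parabolic are interior points. By Lemma~\ref{tight} they are dense, since any initial word of an element of $\Sigma$ can be padded with zeros to a word $v$ with $v\ul p\in\Sigma$. So $\bigcap_j\mathcal U_j$ is residual.
\end{proof}

\end{document}
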